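\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bw}{\bar w}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Berry--Esseen bounds of optimal order for Gibbsian sums}
\author{Claude}
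\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_\la$ be a sum of stabilizing scores over the points of a Gibbs process in a cube of volume $\la$. If the scores have a moment of order greater than three, we show that the standardized $W_\la$ is within $O(\la(\Var W_\la)^{-3/2})$ of the normal in the Kolmogorov and Wasserstein distances. This gives the optimal rate $\la^{-1/2}$, removes the logarithmic factor from the theorem of Xia and Yukich, and answers a question of Hirsch, Otto and Svane. We assume only that interactions, correlations and stabilization probabilities decay like a sufficiently high power of the distance. We also give a necessary and sufficient condition for volume order variance. Examples show that the bound fails with exactly three moments, and that it fails for exponentially mixing input without the Gibbs property.
\end{abstract}

\section{Introduction and main results}

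Clique counts, edge lengths of proximity graphs, and many other statistics of a point configuration $\X\subset\R^d$ are sums of terms $\xi(x,\X)$, $x\in\X$, where the {\em score} $\xi(x,\X)$ is mostly determined by the points near $x$. Given a point process $\P$ and the windows $Q_\la:=[-\la^{1/d}/2,\la^{1/d}/2]^d$, we study
\begin{equation}\label{W}
W_\la:=\sum_{x\in\P\cap Q_\la}\xi(x,\P\cap Q_\la).
\end{equation}
For Poisson input and volume order variance, the Kolmogorov distance between the standardized $W_\la$ and the normal is $O(\la^{-1/2})$, under moment conditions of order at least four \cite{LPS,LSY,TY}.

For Gibbsian input the known general bounds are weaker. Schreiber and Yukich \cite{SY} proved the rate $(\ln\la)^{3d}\la^{-1/2}$, assuming volume order variance. Xia and Yukich \cite{XY} improved this to $(\ln\la)^{2d}\la^{-1/2}$ and found a sufficient condition for volume order variance. Both papers treat {\em admissible} processes, whose activity is low enough for a perfect simulation scheme to be subcritical. Hirsch, Otto and Svane \cite{HOS1,HOS2} reached all activities at which an associated percolation model is subcritical. Their bounds also carry logarithms, and \cite{HOS2} leaves open whether these can be avoided. For general mixing input, Cong and Xia \cite{CX} and Cong, Xia and Yukich \cite{CXY} bound the Wasserstein distance. The rate in \cite{CXY} is $(\ln\la)^{3d}\la^{-1/2}$ under exponential mixing, and it loses a power of $\la$ under polynomial mixing. For related Berry--Esseen theorems see \cite{Rio,Jirak} on weakly dependent sequences and \cite{GP} on high temperature Ising models.

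This paper has four aims. The first is to prove the rate $\la^{-1/2}$, under the moment condition of \cite{XY} and with polynomial mixing in place of any condition on the activity. The second is to characterize the translation invariant scores with volume order variance. The third is to obtain bounds free of logarithms without translation invariance, which in particular gives the exact rate for the number of maximal points. The last is to show that the rate, the moment condition and the Gibbs hypothesis cannot be improved or dropped. The precise statements are Theorems \ref{tvar}--\ref{tsharp}.

\subsection{Notation and terminology}

\noindent(i) {\bf Cells and resampling.} Let $\P$ be a locally finite simple point process on $\R^d$. Its points may carry marks in a Polish space, which we suppress. For $j\in\Z^d$ let $|j|$ be the maximum norm, put $\langle j\rangle:=1+|j|$, and call $C_j:=j+[-1/2,1/2)^d$ a {\em cell}. For integers $k\ge0$ put
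$$
\La_k(j):=\bigcup_{|l-j|<k}C_l,\qquad \F_{j,k}:=\sigma(\P\cap\La_k(j)),\qquad \G_{j,k}:=\sigma(\P\setminus\La_k(j)).
$$
Thus $\La_0(j)=\emptyset$. Let $\pi_{j,k}$ be the conditional law of $\P\cap\La_k(j)$ given $\G_{j,k}$. Let $\P^{j,k}$ be obtained from $\P$ by replacing the configuration in $\La_k(j)$ with a fresh sample from $\pi_{j,k}$. Given $\G_{j,k}$, the processes $\P$ and $\P^{j,k}$ are independent and identically distributed. For $F=F(\P)$ we write $F^{j,k}:=F(\P^{j,k})$, so that $\E[F^{j,k}|\P]=\E[F|\G_{j,k}]$.

The conditions below involve a decay exponent $b$ and a constant $K$.

\medskip
\noindent(ii) {\bf The Gibbs property.} We say that (G) holds if for all $j$, $k\ge1$ and $r\ge2k$ there is a random probability measure $\pi^r_{j,k}$, depending only on $\P\cap(\La_r(j)\setminus\La_k(j))$, with
\begin{equation}\tag{G}
\E\, d_{TV}(\pi_{j,k},\pi^r_{j,k})\le Kr^{-b}.
\end{equation}
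This is a condition on the decay of the interaction. For finite range interactions it holds at every activity and temperature.

\medskip
\noindent(iii) {\bf Mixing.} Put $\alpha(\A,\A'):=\sup\{|\PP[A\cap A']-\PP[A]\PP[A']|: A\in\A,\ A'\in\A'\}$. We say that (M) holds if for all $j$ and $r\ge1$
\begin{equation}\tag{M}
\alpha\big(\F_{j,r},\ \sigma(\P\cap(\La_{4r}(j)\setminus\La_{2r}(j)))\big)\le Kr^{-b}.
\end{equation}
Section \ref{sinput} verifies (G) and (M) for the processes of \cite{SY,XY,HOS1,HOS2}, and for others.

\medskip
\noindent(iv) {\bf Moment and stabilization conditions.} For a Borel set $S\subset\R^d$ put $\P_S:=\P\cap S$ and, if $S$ is bounded, $W_S:=\sum_{x\in\P_S}\xi(x,\P_S)$. Let $B_r(x)$ be the closed ball of radius $r$ around $x$. A real score $\xi$ is {\em $(q,b)$-stabilizing on $S$} if for all $j$ and $r\ge1$
\begin{gather}
\E\sum_{x\in\P_S\cap C_j}|\xi(x,\P_S)|^q\le K,\label{mom}\\
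\E\card\{x\in\P_S\cap C_j:\ \xi(x,\P_S)\ne\xi(x,\P_S\cap B_r(x))\}\le Kr^{-b}.\label{stab}
\end{gather}
Whenever we use these conditions we also assume that $\sup_j\E\card(\P\cap C_j)^n<\infty$ for all $n$. This is automatic if $\P$ has a bounded Papangelou intensity. In that case the $q$-moment condition of \cite{XY} implies \eqref{mom}, by \eqref{GNZ} below. Exponential tails for the radius of stabilization, uniformly in the window as in \cite{XY}, imply \eqref{stab} for every $b$. We impose no conditions on configurations with added points.

\medskip
\noindent(v) {\bf Localized variables.} A real function $X$ of $\P$ is {\em $(q,b)$-localized at $j$} if $\|X\|_q\le K$ and if for each integer $r\ge1$ there is an $\F_{j,r}$-measurable $X'$ with $\E[|X-X'|\wedge1]\le Kr^{-b}$. This is a variant of the probabilistic stabilization of \cite{CXY}.

\medskip
\noindent(vi) {\bf Distances.} For a random variable $W$ with $0<\Var W<\infty$, let $F_W$ be the distribution function of $(W-\E W)/\sqrt{\Var W}$, and let $\Phi$ be the standard normal one. The Kolmogorov and Wasserstein distances to the normal are
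$$
d_K(W):=\sup_x|F_W(x)-\Phi(x)|,\qquad d_1(W):=\int_\R|F_W(x)-\Phi(x)|\,dx.
$$

\subsection{Main results}

Fix $p\in(2,3]$ and $q>p$. There is $b_0=b_0(d,p,q)<\infty$ such that the next three theorems hold whenever $b\ge b_0$. We put $Q_\infty:=\R^d$.

\begin{theo}\label{tvar}
Let $\P$ be stationary and satisfy {\rm(G)} and {\rm(M)}. Let $\xi$ be translation invariant and $(q,b)$-stabilizing on $Q_\la$, uniformly in $\la\in[1,\infty]$. Then there is $\sigma^2\in[0,\infty)$ such that
$$
\Var W_\la=\sigma^2\la+O(\la^{(d-1)/d}).
$$
The limits
\begin{equation}\label{vk}
v_k:=\lim_{t\to\infty}\E\Var\Big[\sum_{x\in\P\cap Q_t}\xi(x,\P)\ \Big|\ \G_{0,k}\Big]
\end{equation}
exist, and $\sigma^2>0$ if and only if $v_k>0$ for some $k$.
\end{theo}

\begin{theo}\label{tmain}
Let $\P$ satisfy {\rm(G)} and {\rm(M)}. Let $\xi$ be $(q,b)$-stabilizing on a bounded set $S$ which meets $n(S)$ cells. If $\Var W_S>0$, then
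\begin{equation}\label{main}
d_K(W_S)+d_1(W_S)\le C\,n(S)\,(\Var W_S)^{-p/2},
\end{equation}
where $C$ depends only on $d,p,q,K$ and the moment bounds for the cell counts. In particular, under the assumptions of Theorem \ref{tvar} with $p=3<q$ and $\sigma^2>0$,
\begin{equation}\label{rate}
d_K(W_\la)+d_1(W_\la)=O(\la^{-1/2}).
\end{equation}
\end{theo}

Both theorems rest on the following result. Its first part has the form of the classical Berry--Esseen bound for weighted sums of independent variables.

\begin{theo}\label{tgen}
Let $X_j$ be $(q,b)$-localized at $j$ for each $j\in\Z^d$. Let $W:=\sum_jw_jX_j$, where the $w_j$ are real and only finitely many are non-zero.

\noindent{\rm(a)} If {\rm(G)} and {\rm(M)} hold and $\Var W>0$, then with $C=C(d,p,q,K)$,
$$
\Var W\le C\sum_jw_j^2,\qquad d_K(W)+d_1(W)\le C\,\frac{\sum_j|w_j|^p}{(\Var W)^{p/2}}.
$$
{\rm(b)} If {\rm(G)} holds and all $|w_j|\le1$, then for each $k\ge1$, with $c=c(d,p,q,K,k)>0$,
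$$
\Var W\ge c\sum_{j\in\Z^d}\big(\E\Var[W|\G_{j,k}]\big)^2.
$$
\end{theo}

The last theorem shows that these bounds are sharp in three respects.

\begin{theo}\label{tsharp}
{\rm(a)} If $W$ is integer valued and $1\le\Var W<\infty$, then $d_K(W)\ge c(\Var W)^{-1/2}$ for an absolute constant $c>0$.

\noindent{\rm(b)} For Poisson input there is a score of finite range satisfying \eqref{mom} with $q=3$ such that, for unions $S_n$ of $n$ cells, $\Var W_{S_n}$ is a positive multiple of $n$ but $d_K(W_{S_n})$ is not $O(n^{-1/2})$.

\noindent{\rm(c)} Let $d\ge2$. There are constants $C,c>0$ and, for large $\la$, point processes $\P^{(\la)}$ with the following properties. Each has density at most $3$ with respect to the unit Poisson process, and for all Borel sets $U,V$,
$$
\alpha\big(\sigma(\P^{(\la)}\cap U),\sigma(\P^{(\la)}\cap V)\big)\le Ce^{-c\dist(U,V)}.
$$
The count $N_\la:=\card(\P^{(\la)}\cap Q_\la)$ satisfies $\Var N_\la\sim\la$ and
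$$
d_K(N_\la)\ge c(\ln\la)^{(d-1)/2}\la^{-1/2}.
$$
\end{theo}

\noindent{\bf Remarks.} (i) (Theorem \ref{tvar}.) The non-degeneracy condition of \cite{XY} bounds the expected conditional variance in \eqref{vk} from below, given the configuration outside some cube. Enlarging the cube can only increase this quantity, so that condition implies $v_k>0$ for large $k$.

\smallskip
\noindent(ii) (Theorem \ref{tmain}.) For $S=Q_\la$, \eqref{main} is the bound of \cite{XY} without its factor $(\ln\la)^{d(p-1)}$. It requires neither translation invariance nor volume order variance. For Poisson input, where (G) and (M) are trivial, it lowers the moment order needed in \cite{LPS,LSY,TY} for the Kolmogorov rate $\la^{-1/2}$ to any $q>3$.

\smallskip
\noindent(iii) (Theorem \ref{tgen}.) Part (b) uses no mixing, so for finite range interactions it holds at all activities. It also removes the logarithmic separation between non-degenerate cubes which \cite{XY} requires for non-translation invariant scores. For point counts, volume order lower bounds without mixing are due to Dereudre and Flimmel \cite{DF}, and our Cauchy--Schwarz argument is in the same spirit.

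\smallskip
\noindent(iv) (Hypotheses.) Uniqueness of the Gibbs measure is not assumed. Some mixing is necessary, since a mixture of two phases with different densities has non-normal counts. Theorem \ref{tsharp}(c) shows that (G) cannot be dropped from Theorem \ref{tmain}; the processes there are not stationary. We do not determine the smallest possible $b_0$.

\smallskip
\noindent(v) (Method.) The logarithms in \cite{SY,XY} come from cutting off dependence at distance $c\ln\la$. We instead expand each summand in reverse martingale differences, as in the theory of mixingales \cite{McL}, and pair each difference with a resampling of the corresponding box. This gives an exact covariance identity of the kind used in Stein's method \cite{Ch,CR}. It leads to a differential equation for the characteristic function, as in Tikhomirov \cite{Ti}. We then apply the same equation to its own error term, which is why $q>3$ suffices.

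\section{Applications}

In this section $C$ and $c$ are positive constants depending on the model.

\subsection{Gibbs processes satisfying (G) and (M)}\label{sinput}

Write $dx$ for Lebesgue measure, multiplied by the mark distribution if there are marks. The process $\P$ has Papangelou intensity $\kappa$ if for all measurable $f\ge0$
\begin{equation}\label{GNZ}
\E\sum_{x\in\P}f(x,\P\setminus\{x\})=\int\E[f(x,\P)\kappa(x,\P)]\,dx.
\end{equation}
Suppose that $\kappa\le\tau$. For bounded $\La$, given $\P\setminus\La=\psi$, the configuration in $\La$ has the law $\mu^\psi_\La$ with Janossy density
\begin{equation}\label{DLR}
Z^{-1}\prod_{n}\kappa(x_n,\psi\cup\{x_1,\dots,x_{n-1}\}),\qquad 1\le Z\le e^{\tau\Vol(\La)}.
\end{equation}
Both $\P$ and $\mu_\La^\psi$ are stochastically dominated by the Poisson process $\Pi_\tau$ of intensity $\tau$ \cite{GK}. As in \cite{HOS2} we consider two types of model, each with a connection function $g$.
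\begin{itemize}
\item[(L)] For a symmetric relation $\sim$, the value $\kappa(x,\X)$ depends only on $x$ and $\{y\in\X:y\sim x\}$. Here $g(x,y):={\bf1}(x\sim y)$.
\item[(P)] $\kappa(x,\X)=\tau\exp(-\sum_{y\in\X}\phi(x,y))$ for a symmetric $\phi\ge0$. Here $g:=1-e^{-\phi}$.
\end{itemize}
The {\em $g$-graph} on a point set joins each pair $x,y$ independently with probability $g(x,y)$. For type (P), let $\mu_z$ be the Gibbs law in $\La$ with activity function $z\le\tau$ and empty boundary condition. Let $\|\cdot\|_U$ denote total variation distance after restriction to $U$. {\em Strong spatial mixing} means that for all bounded $U\subset\La$ and all $z,z'\le\tau$,
\begin{equation}\label{SSM}
\|\mu_z-\mu_{z'}\|_U\le C\Vol(U)\exp(-c\dist(U,\operatorname{supp}(z-z'))).
\end{equation}

\begin{prop}\label{pinput}
{\rm(a)} Condition {\rm(G)} holds for every Gibbs process with finite range interaction. It holds for types {\rm(L)} and {\rm(P)} if $\sup_j\int_{C_j}\int_{B_r(x)^c}g(x,y)\,dy\,dx=O(r^{-b-d})$.

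\noindent{\rm(b)} Condition {\rm(M)} holds for every $b$ in each of the following cases.
\begin{enumerate}
\item $\P$ is admissible in the sense of \cite{SY,XY}.
\item $\P$ is of type {\rm(L)} or {\rm(P)}, and the cluster of $x$ in the $g$-graph on $\Pi_\tau\cup\{x\}$ has diameter greater than $r$ with probability at most $Ce^{-cr}$, after averaging over the mark of $x$.
\item $\P$ is unmarked and of type {\rm(P)}, $g(x,y)\le Ce^{-c|x-y|}$, and \eqref{SSM} holds.
\end{enumerate}
\end{prop}

The potentials of \cite{SY,XY} have finite range or are exponentially decaying repulsive pair potentials, so (a) applies to them. Case 2, with exponentially decaying $g$, is the setting of the quantitative central limit theorem in \cite{HOS2}. For exponentially decaying repulsive potentials, G\"obel et al.\ \cite{GJ}, extending \cite{MP}, prove \eqref{SSM} for all $\tau<\la_{\rm spec}$, where
$$
\la_{\rm spec}^{-1}:=\sup_{\|f\|_2=1}\Big(-\iint f(x)f(y)g(x,y)\,dx\,dy\Big).
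$$
For hard discs $\la_{\rm spec}$ is about $7.56/\!\int g(0,y)dy$, whereas the numerical percolation threshold is about $4.51/\!\int g(0,y)dy$. For some potentials $\la_{\rm spec}=\infty$, and then Theorems \ref{tvar}--\ref{tgen} apply at every activity.

\begin{proof}
We begin with type (P), using a standard disagreement percolation argument; compare \cite{BL,HOS2}. For a configuration $\zeta$ put $z_\zeta(x):=z(x)\prod_{y\in\zeta}(1-g(x,y))$, so that $\mu_\La^\psi=\mu_{\tau_\psi}$. Let $z\le z'$. Under $\mu_{z'}$, colour each point $x$ red with probability $1-z(x)/z'(x)$. The red configuration $\zeta$ is dominated by a Poisson process of intensity $z'-z$. Given $\zeta$, the remaining points have law $\mu_{z_\zeta}$. Hence
\begin{equation}\label{red}
\|\mu_{z'}-\mu_z\|_U\le\E\big[{\bf1}(\zeta\cap U\ne\emptyset)+{\bf1}(\zeta\cap U=\emptyset)\|\mu_z-\mu_{z_\zeta}\|_U\big]\le\PP[\zeta\ne\emptyset]\le\int_\La(z'-z).
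\end{equation}

(a) The finite range case is immediate. Otherwise let $\La:=\La_k(j)$ and $\psi:=\P\setminus\La$, and take $\pi^r_{j,k}:=\mu_\La^{\psi\cap\La_r(j)}$. We claim that
$$
d_{TV}(\pi_{j,k},\pi^r_{j,k})\le\tau\int_\La\ \sum_{y\in\P\setminus\La_r(j)}g(x,y)\,dx.
$$
For type (P) this follows from \eqref{red}. For type (L), the two laws agree after conditioning on the event that no point is related to a point of $\P\setminus\La_r(j)$. Under either law the complement of this event has probability at most the right-hand side. This proves the claim. Now take expectations, noting that $\P$ has intensity at most $\tau$ and that $\dist(\La,\La_r(j)^c)\ge r/2$.

(b) Put $U:=\La_r(j)$ and $\La:=\La_{2r}(j)$. In case 1, $\P$ is a thinning of a free birth and death process. The configuration in a cell is determined by its ancestor clan, whose diameter exceeds $r$ with probability at most $Ce^{-cr}$; see \cite[(3.6)]{SY} and \cite[Section 3]{XY}. Off an event of probability $Cr^de^{-cr}$, the two configurations in (M) therefore coincide with functions of the free process over the $r/3$-neighbourhoods of the two sets. These functions are independent, which gives (M).

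In cases 2 and 3 it suffices to show that $\E\|\mu_\La^\psi-\mu_\La^\emptyset\|_U$ decays exponentially in $r$, where $\psi:=\P\setminus\La$. In case 2 we use
\begin{equation}\label{dis}
\|\mu_\La^\psi-\mu_\La^\emptyset\|_U\le\PP[\psi\text{ is connected to $U$ in the $g$-graph on }\psi\cup(\Pi_\tau\cap\La)].
\end{equation}
For type (L) this follows from the coupling of Last and Otto \cite{LO}. It realizes both laws as subsets of $\Pi_\tau\cap\La$, in such a way that every point of disagreement is connected to $\psi$.

For type (P), form the $g$-graph on independent Poisson processes in $\La$ of {\em seeds}, with intensity $z'-z$, and {\em non-seeds}, with intensity $z$. Let $E_n$ be the event that some self-avoiding path starts at a seed, continues through non-seeds, and either ends in $U$ or has $n$ edges. We claim that $\|\mu_{z'}-\mu_z\|_U\le\PP[E_n]$. For $n=0$ this follows from \eqref{red}. The non-seeds adjacent to a set $\zeta$, and those not adjacent to it, are independent Poisson processes of intensities $z-z_\zeta$ and $z_\zeta$. By the claim for $n-1$, the first integrand in \eqref{red} is thus at most the probability of $E_n$ with seed set $\zeta$. This probability increases with $\zeta$, so the claim for $n$ follows by domination. Letting $n\to\infty$ with $z'=\tau$ and $z=\tau_\psi$ gives \eqref{dis}.

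The right-hand side of \eqref{dis} increases with $\psi$. Its mean is therefore at most the probability that a cluster of the $g$-graph on $\Pi_\tau$ meets both $U$ and $\La^c$. By the Mecke formula this is at most $Cr^de^{-cr}$.

In case 3 let $z'$ equal $\tau$ within distance $r/2$ of $U$, and equal $\tau_\psi$ elsewhere. Then $\E\|\mu_{\tau_\psi}-\mu_{z'}\|_U$ is exponentially small by \eqref{red}, and so is $\|\mu_{z'}-\mu_\tau\|_U$ by \eqref{SSM}.
\end{proof}

\subsection{Clique counts and Euclidean graphs}

By Proposition \ref{pinput} and Remark (i), the hypotheses under which \cite{XY} obtains the rate $(\ln\la)^{2d}\la^{-1/2}$ imply \eqref{rate}. The logarithm can therefore be deleted from the bounds given there for nearest neighbour graphs, Voronoi tessellations and birth-growth models. For clique counts we obtain the exact order under a minimal assumption.

\begin{theo}
Let $\P$ be stationary, have a bounded Papangelou intensity, and satisfy {\rm(G)} and {\rm(M)} for every $b$. Fix $s>0$ and $n\ge2$. Let $W_\la$ count the $n$-point subsets of $\P\cap Q_\la$ of diameter at most $s$. If $\P$ contains such a subset with positive probability, then $\la^{-1}\Var W_\la\to\sigma^2>0$ and $d_K(W_\la)=\Theta(\la^{-1/2})$.
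\end{theo}

\begin{proof}
Let $\xi(x,\X)$ be $1/n$ times the number of such subsets containing $x$. This score has finite range, and it has all moments by Poisson domination. For large $k$, the box $\La_k(0)$ contains one of the subsets with positive probability. By \eqref{DLR}, resampling empties the box with conditional probability at least $e^{-\tau\Vol(\La_k(0))}$. When both occur, the sum in \eqref{vk} drops by at least one for all large $t$. So $v_k>0$, and Theorems \ref{tvar}, \ref{tmain} and \ref{tsharp}(a) apply.
\end{proof}

\subsection{Maximal points}

Let $d\ge2$. Let $f$ be a $C^1$ function on $[0,\infty)^d$ with $f(0)=0$ and with all partial derivatives in $[c_1,c_2]\subset(0,\infty)$. Put $A:=\{f\le1\}$. Let $M_\la$ be the number of points of $\P\cap\la^{1/d}A$ which are maximal in this set for the coordinatewise order. The rate in \cite{XY} for maximal points is $(\ln\la)^{(7d-1)/2}\la^{-(d-1)/2d}$.

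\begin{theo}
Let $\P$ have a Papangelou intensity $\kappa\le\tau$ of finite range $R$, with $\inf_x\kappa(x,\emptyset)>0$. Assume {\rm(M)} for every $b$. Then $\Var M_\la=\Theta(\la^{(d-1)/d})$ and $d_K(M_\la)=\Theta(\la^{-(d-1)/2d})$.
\end{theo}

\begin{proof}
Put $\ell:=\la^{1/d}$ and $h(x):=\ell(1-f(x/\ell))$. For $x\in\ell A$,
\begin{equation}\label{cone}
x+[0,h(x)/(dc_2)]^d\subset\{y\in\ell A:y\ge x\}\subset x+[0,h(x)/c_1]^d.
\end{equation}
For a cell meeting $\ell A$, let $h_j$ be the infimum of $h$ on $C_j\cap\ell A$, and let $N_j$ be the number of maximal points in $C_j$. If $N_j\ne0$, then by \eqref{cone} a fixed cube of side $h_j/(dc_2)-1$ is empty. By \eqref{DLR}, a box of side $2R+2$ is non-empty with probability at least $c$, whatever the configuration outside it. Hence $\PP[N_j\ne0]\le Ce^{-ch_j}$. Also $N_j$ is $\F_{j,r}$-measurable for $r\ge C(1+h_j)$.

Put $w_j:=(1+h_j)^{-1}$ and $X_j:=N_j/w_j$. Then $X_j$ is $(4,b)$-localized at $j$, uniformly in $j$ and $\la$: take $X'=X_j$ for $r\ge C(1+h_j)$ and $X'=0$ otherwise. For each $n$ there are $O(\ell^{d-1})$ cells with $h_j\in[n,n+1)$, so $\sum_jw_j^3\le\sum_jw_j^2=O(\ell^{d-1})$. By Theorems \ref{tgen} and \ref{tsharp}(a), it remains to find a fixed $k$ with $\E\Var[M_\la|\G_{j,k}]\ge c$ for at least $c\ell^{d-1}$ sites $j$.

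Fix $k\ge3dc_2/c_1+2R+6$. There are at least $c\ell^{d-1}$ sites $j$ such that $\La_k(j)\subset[0,\infty)^d$ and $C_j$ contains a point $x_0$ with $h(x_0)=3dc_2$. With $e_1,\dots,e_d$ the coordinate vectors, put
$$
D_0:=x_0+[0,1]^d,\qquad D_n:=x_0-(R+4)e_n+[2,3]^d,\quad 1\le n\le d.
$$
These cubes lie in $\ell A$, at distance greater than $R$ from one another and from $\La_k(j)^c$. For $y_n\in D_n$, compare the configurations $\{y_1,\dots,y_d\}$ and $\{y_0,y_1,\dots,y_d\}$ in $\La_k(j)$. By \eqref{DLR} both have conditional density at least $c$.

The point $y_0$ is incomparable with $y_1,\dots,y_d$, and so it is maximal by \eqref{cone}. Any $y\le y_0$ outside $\La_k(j)$ has its $n$th coordinate below that of $y_n$ for some $n\ge1$, and then $y\le y_n$. So adding $y_0$ destroys no maximal point, and it increases $M_\la$ by exactly one. This gives $\Var[M_\la|\G_{j,k}]\ge c$.
\end{proof}

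\section{Auxiliary results}

\noindent(i) {\bf Conventions.} From now on $C$ denotes a constant depending only on $d,p,q,b,K$. We write $\eps(r)$ for any bound of the form $C(1+r)^{-\gamma}$, where $\gamma$ depends only on $d,p,q,b$ and {\em tends to infinity as $b\to\infty$}. Both may change from line to line. A bound of this form keeps it when raised to a fixed positive power, multiplied by a fixed power of $r$, summed over a tail, or evaluated at a fixed fraction of $r$. Only finitely many such operations occur, and we choose $b_0$ so large that every resulting $\gamma$ exceeds $3d+3$. The hypotheses for $b\ge b_0$ imply those for $b_0$, so we may take $b=b_0$.

All H\"older exponents below depend only on $p$ and $q$. We put $m:=(p+q)/2$. A complex function $X$ of $\P$ is called {\em $s$-local at $j$} if
$$
\|X\|_s\le C\qquad\text{and}\qquad\|X-\E[X|\F_{j,r}]\|_s\le\eps(r),\quad r\ge1.
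$$
We often use that $\|X-\E[X|\A]\|_s\le2\|X-X'\|_s$ whenever $X'$ is $\A$-measurable. We write $[x]_M$ for the projection of $x\in\mathbb{C}$ onto the disc of radius $M\ge1$.

\medskip
\noindent(ii) {\bf Locality and resampling.} The first lemma shows that averaging over a resampled box preserves locality.

\begin{lemm}\label{lloc}
Assume {\rm(G)}. Let $1\le s'<s$, $k\ge0$ and $r\ge\max(2k,1)$. Let $G$ be a function of $(\P,\P^{j,k})$ with $\|G\|_s\le Cr^{d+1}$. Suppose that $\E[|G-G'|\wedge1]\le\eps(r)$ for some function $G'$ of the restrictions of $\P$ and $\P^{j,k}$ to $\La_r(j)$. Then $H:=\E[G|\P]$ satisfies
$$
\|H-\E[H|\F_{j,r}]\|_{s'}\le\eps(r).
$$
In particular, a variable which is $(q,b)$-localized at $j$ is $s$-local at $j$ for each fixed $s\in[1,q)$.
\end{lemm}

\begin{proof}
Let $C(1+r)^{-\gamma}$ bound both $\E[|G-G'|\wedge1]$ and the right-hand side of (G). Put $M:=(1+r)^{\gamma/2}$. Then
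$$
\|G-[G']_M\|_1\le M^{1-s}\|G\|_s^s+2M\,\E[|G-G'|\wedge1]\le\eps(r).
$$
The variable $\E[[G']_M|\P]$ is the integral against $\pi_{j,k}(d\zeta)$ of a function of $\zeta$ and $\P\cap\La_r(j)$ which is bounded by $M$. Replacing $\pi_{j,k}$ by $\pi^r_{j,k}$ gives an $\F_{j,r}$-measurable variable, at a cost of at most $2MKr^{-b}$ in $L^1$. For $k=0$ no replacement is needed. Thus $\|H-\E[H|\F_{j,r}]\|_1\le\eps(r)$. Interpolating with the bound $Cr^{d+1}$ in $L^s$ proves the first assertion. The second is the case $k=0$.
\end{proof}

\begin{lemm}\label{lmix}
Let $s>1$ and let $X$ be $s$-local at $l$.

\noindent{\rm(a)} If $|j-l|\ge2k\ge2$, then $\|X-X^{j,k}\|_s\le\eps(|j-l|)$. For all $j$ and $k\ge1$,
$$
\|X-X^{j,k}\|_s\le Ck^{d+1}\langle j-l\rangle^{-d-1}.
$$
{\rm(b)} Under {\rm(G)} and {\rm(M)}, $\|\E[X|\G_{l,k}]-\E X\|_{s'}\le\eps(k)$ for each fixed $s'\in[1,s)$.

\noindent{\rm(c)} Under {\rm(G)} and {\rm(M)}, if $s>2$ and $\tilde X$ is $s$-local at $j$, then $|\Cov(X,\tilde X)|\le\eps(|j-l|)$.
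\end{lemm}

\begin{proof}
(a) Put $r:=\lfloor|j-l|/2\rfloor$. The boxes $\La_r(l)$ and $\La_k(j)$ are disjoint, so resampling does not change $\E[X|\F_{l,r}]$. Since $\P^{j,k}$ has the law of $\P$, the first bound follows. If $|j-l|<2k$, the second bound follows from $\|X-X^{j,k}\|_s\le2\|X\|_s$.

(b) The left-hand side is non-increasing in $k$, so we may take $k=2r$ with $r\ge1$. Put $M:=r^{b/2}$ and $X':=[\E[X|\F_{l,r}]]_M$. Then $\|X-X'\|_1\le\eps(r)$. Let $\A$ be generated by $\P\cap(\La_{4r}(l)\setminus\La_{2r}(l))$. By (G), $\E[X'|\G_{l,2r}]$ is within $2MKr^{-b}$ in $L^1$ of an $\A$-measurable variable. Since $\A\subset\G_{l,2r}$, it is within $4MKr^{-b}$ of $\E[X'|\A]$. By (M) and the covariance inequality for bounded variables, $\|\E[X'|\A]-\E X'\|_1\le8MKr^{-b}$. This proves (b) for $s'=1$, and interpolation gives the rest.

(c) We may assume that $k:=\lfloor|j-l|/2\rfloor\ge1$. The variable $\tilde X':=\E[\tilde X|\F_{j,k}]$ is $\G_{l,k}$-measurable. By (b),
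\[
|\Cov(X,\tilde X)|\le\|X\|_2\|\tilde X-\tilde X'\|_2+\|\E[X|\G_{l,k}]-\E X\|_2\|\tilde X'\|_2\le\eps(k).\qedhere
\]
\end{proof}

\noindent(iii) {\bf A covariance identity.} For $X_j$ as in Theorem \ref{tgen} and $k\ge1$, put
$$
Y_{j,k}:=\E[X_j|\G_{j,k-1}]-\E[X_j|\G_{j,k}].
$$

\begin{lemm}\label{lY}
Assume {\rm(G)} and {\rm(M)}. Then $\|Y_{j,k}\|_m\le\eps(k)$, and $\|Y_{j,k}-\E[Y_{j,k}|\F_{j,r}]\|_m\le\eps(r)$ for $r\ge2k$. For every square integrable function $F$ of $\P$,
\begin{equation}\label{cov}
\E[(X_j-\E X_j)F]=\sum_{k\ge1}\E[Y_{j,k}(F-F^{j,k})].
\end{equation}
\end{lemm}

\begin{proof}
The first bound follows from Lemma \ref{lmix}(b), because $X_j$ is $s$-local for some $s\in(m,q)$. For the second, apply Lemma \ref{lloc} to $G=X_j^{j,k}$ and to $G=X_j^{j,k-1}$. In each case $G'$ is the local approximation of $X_j$, evaluated at the resampled process.

Lemma \ref{lmix}(b) also gives $X_j-\E X_j=\sum_kY_{j,k}$ in $L^2$. Finally, $\E[Y_{j,k}|\G_{j,k}]=0$, so $\E[Y_{j,k}F^{j,k}]=\E[Y_{j,k}\E[F|\G_{j,k}]]=0$. This gives \eqref{cov}.
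\end{proof}

\noindent(iv) {\bf Sums of scores over a cell.}

\begin{lemm}\label{lscore}
Let $\xi$ be $(q,b)$-stabilizing on $S$, and let $B$ be a Borel set. Then the sum $X_j:=\sum_{x\in\P_S\cap C_j\cap B}\xi(x,\P_S)$ is $(m,b)$-localized at $j$. The constant depends only on $p,q,b,K$ and the moment bounds for the cell counts.
\end{lemm}

\begin{proof}
We have $|X_j|\le\card(\P\cap C_j)^{1-1/q}(\sum_{x\in\P_S\cap C_j}|\xi(x,\P_S)|^q)^{1/q}$. So \eqref{mom} and H\"older's inequality bound $\|X_j\|_m$. For $r\ge2$, let $X'$ be the same sum with $\xi(x,\P_S\cap B_{r-1}(x))$ in place of $\xi(x,\P_S)$. Then $X'$ is $\F_{j,r}$-measurable, and $\PP[X_j\ne X']\le K(r-1)^{-b}$ by \eqref{stab}.
\end{proof}

\section{Variance and moment bounds}

Let $W=\sum_jw_jX_j$ be as in Theorem \ref{tgen}, with the $w_j$ not all zero. Put
$$
\Delta_{j,k}:=W-W^{j,k},\qquad \bw_j:=\sum_l|w_l|\langle j-l\rangle^{-d-1},\qquad \Gamma:=\sum_j|w_j|^p.
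$$
Then $\bw_j>0$ and $\bw_j\ge|w_j|$. Young's convolution inequality gives
\begin{equation}\label{young}
\sum_j\bw_j^{\,p}\le C\Gamma.
\end{equation}

\begin{lemm}\label{lDelta}
Assume {\rm(G)}. For $k\ge1$ we have $\|\Delta_{j,k}\|_m\le Ck^{d+1}\bw_j$. For $r\ge4k$ there is a function $\Delta'$ of the restrictions of $\P$ and $\P^{j,k}$ to $\La_r(j)$ with $\|\Delta_{j,k}-\Delta'\|_m\le\eps(r)\bw_j$.
\end{lemm}

\begin{proof}
Write $\Delta_{j,k}=\sum_lw_l(X_l-X_l^{j,k})$. The first bound follows from Lemma \ref{lmix}(a). To define $\Delta'$, replace $X_l$ by $\E[X_l|\F_{l,\lfloor r/2\rfloor}]$ when $|l-j|\le r/2$, and delete the other terms. A retained term contributes an error of at most $|w_l|\eps(r)$. A deleted term contributes at most $|w_l|\eps(|j-l|)$, by Lemma \ref{lmix}(a). After changing $\eps$, both are at most $|w_l|\langle j-l\rangle^{-d-1}\eps(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgen}(b)]
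Here constants may depend on $k$, and $\bw_j\le C$. Put
$$
U_j:=\E[\Delta_{j,k}|\P]=W-\E[W|\G_{j,k}],\qquad u_j:=\E\Var[W|\G_{j,k}]=\E[WU_j].
$$
By Lemmas \ref{lDelta} and \ref{lloc}, $U_j$ is $2$-local at $j$. Since $\E[U_j|\G_{j,k}]=0$, Lemma \ref{lmix}(a) gives
$$
|\E[U_jU_l]|=|\E[U_j(U_l-U_l^{j,k})]|\le C\langle j-l\rangle^{-d-1}.
$$
For a finite set $J\subset\Z^d$, the centred variable $U:=\sum_{j\in J}u_jU_j$ therefore satisfies $\E U^2\le C\sum_Ju_j^2$. Also $\Cov(W,U)=\sum_Ju_j^2$. The Cauchy--Schwarz inequality yields $\sum_Ju_j^2\le C\Var W$, and we let $J\uparrow\Z^d$.
\end{proof}

For the rest of this section assume (G) and (M). For $t\ge0$ define
$$
V_j(t):=\sum_{k\ge1}Y_{j,k}\,\E[1-e^{-\ii t\Delta_{j,k}}|\P],\qquad T(t):=\ii\sum_jw_jV_j(t),\qquad a(t):=\E T(t).
$$
The series converges in $L^m$ by Lemma \ref{lY}, and $a$ is continuous by dominated convergence.

\begin{lemm}\label{lV}
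Let $\theta\in\{p/2-1,\ p-2\}$ and fix $s\in[1,m/(1+\theta))$. Then $(t\bw_j)^{-\theta}V_j(t)$ is $s$-local at $j$, uniformly in $j$, in $t>0$ and in the weights.
\end{lemm}

\begin{proof}
Put $h(y):=(t\bw_j)^{-\theta}(1-e^{-\ii t\bw_jy})$. Since $0<\theta\le1$, we have $h(0)=0$ and $|h(y)-h(y')|\le2|y-y'|^\theta$. With $H_k:=\E[h(\Delta_{j,k}/\bw_j)|\P]$, the variable in question is $\sum_kY_{j,k}H_k$.

Lemma \ref{lDelta} gives $\|h(\Delta_{j,k}/\bw_j)\|_{m/\theta}\le Ck^{d+1}$, and the same bound holds for $H_k$. By Lemma \ref{lY} and H\"older's inequality,
\begin{equation}\label{YH}
\|Y_{j,k}H_k\|_{m/(1+\theta)}\le\eps(k).
\end{equation}
So the sum is bounded in $L^{m/(1+\theta)}$.

For $r\ge4k$, apply Lemma \ref{lloc} with $G=h(\Delta_{j,k}/\bw_j)$ and $G'=h(\Delta'/\bw_j)$. As $m/\theta>2$, it gives $\|H_k-\E[H_k|\F_{j,r}]\|_2\le\eps(r)$. Together with Lemma \ref{lY} and the Cauchy--Schwarz inequality, this shows that
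$$
\big\|Y_{j,k}H_k-\E[Y_{j,k}|\F_{j,r}]\,\E[H_k|\F_{j,r}]\big\|_1\le\eps(r),\qquad k\le r/4.
$$
Sum these bounds, and use \eqref{YH} for $k>r/4$. It follows that $\sum_kY_{j,k}H_k$ is within $\eps(r)$ in $L^1$ of an $\F_{j,r}$-measurable variable. Lemma \ref{lloc} with $k=0$ completes the proof.
\end{proof}

The next lemma contains all the estimates needed for normal approximation.

\begin{lemm}\label{lT}
For all $t\ge0$,
\begin{gather}
|a(t)+t\Var W|\le C\Gamma t^{p-1},\label{T1}\\
\E|T(t)-a(t)|^2\le C\Gamma t^{p-2},\label{T2}\\
\sum_j|w_j|\sum_{k\ge1}\E\big[|Y_{j,k}|\,|T(t)-T(t)^{j,k}|\big]\le C\Gamma t^{p-2}.\label{T3}
\end{gather}
\end{lemm}

\begin{proof}
By \eqref{cov}, $\Var W=\sum_jw_j\sum_k\E[Y_{j,k}\Delta_{j,k}]$. Since $|1-e^{-\ii x}-\ii x|\le2|x|^{p-1}$, the left-hand side of \eqref{T1} is at most
$$
2t^{p-1}\sum_j|w_j|\sum_k\|Y_{j,k}\|_p\|\Delta_{j,k}\|_p^{p-1}\le Ct^{p-1}\sum_j\bw_j^{\,p}.
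$$
Here we used Lemmas \ref{lY} and \ref{lDelta}. Now \eqref{young} gives \eqref{T1}.

For \eqref{T2}, use Lemma \ref{lV} with $\theta=p/2-1$ and some $s\in(2,2m/p)$. Lemma \ref{lmix}(c) then gives
$$
\E|T(t)-a(t)|^2\le t^{p-2}\sum_{j,l}\bw_j^{\,p/2}\bw_l^{\,p/2}\eps(|j-l|)\le Ct^{p-2}\sum_j\bw_j^{\,p}.
$$

For \eqref{T3}, use Lemma \ref{lV} with $\theta=p-2$ and $s=p/(p-1)$. Lemma \ref{lmix}(a) then gives
$$
\|T(t)-T(t)^{j,k}\|_{p/(p-1)}\le Ct^{p-2}k^{d+1}\sum_l\bw_l^{\,p-1}\langle j-l\rangle^{-d-1}.
$$
Multiply by $|w_j|\,\|Y_{j,k}\|_p\le|w_j|\eps(k)$ and sum over $k$ and $j$. By the definition of $\bw_l$, the result is at most $Ct^{p-2}\sum_l\bw_l^{\,p}$.
\end{proof}

\section{Proofs of Theorems \ref{tvar}--\ref{tsharp}}

\begin{proof}[Proof of Theorem \ref{tgen}(a)]
The variance bound follows from Lemma \ref{lmix}(c). For the normal approximation, subtract the mean of $W$ and rescale the weights, so that $\E W=0$ and $\Var W=1$. This changes neither the $Y_{j,k}$ nor the assertion. We must show that $d_K(W)+d_1(W)\le C\Gamma$. Since $d_K\le1$ and $d_1\le2$, we may assume that $\Gamma\le1$.

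\smallskip
{\em Step 1: a differential equation.} For a square integrable function $Z$ of $\P$ put $\varphi_Z(s):=\E[Ze^{\ii sW}]$. This function is $C^1$, with $\varphi_Z'(s)=\ii\,\E[WZe^{\ii sW}]$. Apply \eqref{cov} to $F=Ze^{\ii sW}$, for which
$$
F-F^{j,k}=Ze^{\ii sW}(1-e^{-\ii s\Delta_{j,k}})+(Z-Z^{j,k})e^{\ii sW^{j,k}}.
$$
Conditioning on $\P$ in the first term gives, for $s\ge0$,
\begin{equation}\label{ode}
\varphi_Z'(s)-a(s)\varphi_Z(s)=\E\big[Z(T(s)-a(s))e^{\ii sW}\big]+\ii\sum_jw_j\sum_k\E\big[Y_{j,k}(Z-Z^{j,k})e^{\ii sW^{j,k}}\big].
\end{equation}

Let $C_1\ge1$ be the constant in \eqref{T1} and put $t_0:=(2C_1\Gamma)^{-1/(p-2)}$. Since $\Gamma\le1$ and $p\le3$, we have $1/t_0\le C\Gamma$. By \eqref{T1}, $|a(s)+s|\le s/2$ on $[0,t_0]$. Hence $\operatorname{Re}\int_s^ta\le-t(t-s)/4$ for $0\le s\le t\le t_0$. By variation of constants, every $C^1$ function $y$ with $y(0)=0$ satisfies
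\begin{equation}\label{duh}
|y(t)|\le\int_0^te^{-t(t-s)/4}\,|y'(s)-a(s)y(s)|\,ds,\qquad0\le t\le t_0.
\end{equation}

{\em Step 2: the error term.} Let $\varphi(t):=\E e^{\ii tW}$. Taking $Z=1$ in \eqref{ode} gives
$$
\varphi'(t)-a(t)\varphi(t)=\rho(t):=\E[(T(t)-a(t))e^{\ii tW}].
$$
Now fix $t\in(0,t_0]$ and take $Z:=T(t)-a(t)$. Then $\varphi_Z(0)=0$ and $\varphi_Z(t)=\rho(t)$. For $0\le s\le t$, the first term on the right of \eqref{ode} is at most $C\Gamma t^{p-2}$ in modulus, by \eqref{T2} and the Cauchy--Schwarz inequality. The second term obeys the same bound, by \eqref{T3}. So \eqref{duh} yields
\begin{equation}\label{rho}
|\rho(t)|\le C\Gamma t^{p-2}\min(t,4/t)\le C\Gamma\frac{t^{p-1}}{1+t^2}.
\end{equation}

{\em Step 3: the characteristic function.} Put $y(t):=\varphi(t)-e^{-t^2/2}$. By \eqref{T1} and \eqref{rho}, for $0\le s\le t_0$,
$$
|y'(s)-a(s)y(s)|=|\rho(s)+(a(s)+s)e^{-s^2/2}|\le C\Gamma\frac{s^{p-1}}{1+s^2}.
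$$
Insert this in \eqref{duh}, splitting the integral at $t/2$ when $t>1$. Using also $|a(t)|\le3t/2$, we obtain
\begin{equation}\label{y}
|y(t)|\le C\Gamma\frac{t^p}{(1+t^2)^2},\qquad|y'(t)|\le C\Gamma\frac{t^{p-1}}{1+t^2},\qquad0\le t\le t_0.
\end{equation}
The same bounds hold at $-t$ by conjugation.

\smallskip
{\em Step 4: smoothing.} Esseen's inequality \cite[XVI.3]{Fe} and \eqref{y} give
$$
d_K(W)\le\frac2\pi\int_0^{t_0}\frac{|y(t)|}t\,dt+\frac C{t_0}\le C\Gamma.
$$
For $d_1$, let $N$ be standard normal and let $\eta$ have density proportional to $(\sin(x/4)/x)^4$, with $W,N,\eta$ independent. Then $\E|\eta|<\infty$, and the characteristic function $\chi$ of $\eta$ is $C^1$ and vanishes outside $[-1,1]$. Let $H$ be the difference between the distribution functions of $W+\eta/t_0$ and $N+\eta/t_0$. Then $d_1(W)\le\|H\|_{L^1}+2\E|\eta|/t_0$.

The Fourier transform of $H$ is $\hat H(t)=\ii\,y(t)\chi(t/t_0)/t$. It vanishes for $|t|>t_0$, and elsewhere $|\hat H'(t)|\le|y'(t)/t|+C|y(t)|/t^2$. By \eqref{y}, both $\hat H$ and $\hat H'$ have $L^2$ norm at most $C\Gamma$. The Cauchy--Schwarz inequality and Plancherel's theorem now give
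\[
\|H\|_{L^1}\le C\|(1+|x|)H\|_{L^2}\le C(\|\hat H\|_{L^2}+\|\hat H'\|_{L^2})\le C\Gamma.\qedhere
\]
\end{proof}

In the next two proofs we use Lemma \ref{lscore} and apply the preceding results with $m$ in place of $q$. Constants may now depend on the moments of the cell counts.

\begin{proof}[Proof of Theorem \ref{tvar}]
For $\la\in[1,\infty]$ let $X_j^\la$ be the sum of $\xi(x,\P\cap Q_\la)$ over $x\in\P\cap Q_\la\cap C_j$, and write $X_j:=X_j^\infty$. By Lemma \ref{lmix}(c), $|\Cov(X_j^\la,X_l^\la)|\le\eps(|j-l|)$. By stationarity, $\sigma^2:=\sum_l\Cov(X_j,X_l)$ does not depend on $j$.

Let $r_j$ be the largest $r\ge0$ with $\La_r(j)\subset Q_\la$. If $r_j\ge2$, then $X_j^\la$ and $X_j$ have the same approximation $X'$ at scale $r_j$ in the proof of Lemma \ref{lscore}. So $\PP[X_j^\la\ne X_j]\le\eps(r_j)$, and H\"older's inequality gives $\|X_j^\la-X_j\|_2\le\eps(r_j)$. Use this for the terms with $|l-j|\le r_j/2$, and the covariance bound for the others, to get
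$$
\Big|\sum_l\Cov(X_j^\la,X_l^\la)-\sigma^2\Big|\le\eps(r_j).
$$
There are $\la+O(\la^{(d-1)/d})$ cells meeting $Q_\la$, and each value of $r_j$ occurs for $O(\la^{(d-1)/d})$ of them. Summing over these cells gives the variance asymptotics, and hence $\sigma^2\ge0$.

By Lemma \ref{lmix}(a), the series $\Delta_k:=\sum_l(X_l-X_l^{0,k})$ converges absolutely in $L^2$. For $F\in L^2$ we have $\E\Var[F|\G_{0,k}]=\frac12\E(F-F^{0,k})^2$. Take $F$ to be the sum in \eqref{vk}. Its contributions from the cells are uniformly localized, by Lemma \ref{lscore} with $B=Q_t$, and each equals $X_l$ for large $t$. Lemma \ref{lmix}(a) and dominated convergence show that $v_k$ exists and equals $\frac12\E\Delta_k^2$.

Summing \eqref{cov} with $j=0$ over $F=X_l$ gives $\sigma^2=\sum_k\E[Y_{0,k}\Delta_k]$. So $\sigma^2=0$ if every $v_k$ vanishes. Conversely, suppose that $v_k>0$, and apply Theorem \ref{tgen}(b) to $W=\sum_{|l|<2n}X_l$. As $n\to\infty$, we have $(4n)^{-d}\Var W\to\sigma^2$, while $\E\Var[W|\G_{j,k}]\to v_k$ uniformly in $|j|<n$. Hence $\sigma^2\ge cv_k^2>0$.
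\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Apply Theorem \ref{tgen}(a) to the sums of Lemma \ref{lscore} with $B=\R^d$, taking $w_j:={\bf1}(C_j\cap S\ne\emptyset)$. This gives \eqref{main}. Theorem \ref{tvar} then gives \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsharp}]
(a) The distribution function of $W$ is constant on $[\lfloor\E W\rfloor,\lfloor\E W\rfloor+1)$. On this interval the normal distribution function with the same mean and variance increases by at least $c(\Var W)^{-1/2}$.

(b) Let $\P$ be the unit Poisson process. Put $\xi(x,\X):=f(n)$ if the cell of $x$ contains $n$ points of $\X$, where $f(n)^3:=(n-1)!/n^2$. If $N$ is Poisson with mean one, then the left-hand side of \eqref{mom} for $q=3$ is $\E[Nf(N)^3]=e^{-1}\sum_nn^{-2}<\infty$.

The statistic $W_{S_n}$ is a sum of $n$ independent copies of $X:=Nf(N)\ge0$. Here $0<\Var X<\infty$, but $\E X^3=e^{-1}\sum_n1=\infty$. Ibragimov \cite{Ib} proved that the rate $O(n^{-1/2})$ for i.i.d.\ sums requires the truncated moments $\E[(X-\E X)^3{\bf1}(|X-\E X|\le z)]$ to stay bounded as $z\to\infty$. In our case they tend to infinity.

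(c) Let $\Pi$ be the unit Poisson process, and put $N:=\card(\Pi\cap Q_\la)$ and $A:=(\ln\la)^{(d-1)/2}$. Define
$$
h(u):=\cos(3u)\Big(\frac{\sin u}u\Big)^2,\qquad g:=h\Big(\frac{N-\la}A\Big).
$$
Since $\max_n\PP[N=n]\le C\la^{-1/2}$, we have $\E|g|\le CA\la^{-1/2}$. Let $\P^{(\la)}$ have density $(1-g)/(1-\E g)$ with respect to $\Pi$. For large $\la$ this density lies in $[0,3]$.

The function $h$ is the characteristic function of a law supported on $\{1\le|s|\le5\}$. So if $N'$ is Poisson with mean $\nu$ and $A\ge5$, then for every $x\in\R$
\begin{equation}\label{high}
|\E h((x+N')/A)|\le\sup_{1\le s\le5}e^{-\nu(1-\cos(s/A))}\le e^{-\nu/(4A^2)}.
\end{equation}
Let $r:=\dist(U,V)>0$. If $U$ or $V$ misses $Q_\la$, then the two restrictions of $\P^{(\la)}$ are independent. Otherwise some point of $Q_\la$ is at distance at least $r/2$ from both sets, so $Q_\la\setminus(U\cup V)$ has volume at least $cr^d$. By \eqref{high},
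$$
\delta:=\E\big|\E[g\,|\,\Pi\cap(U\cup V)]\big|\le\min\big(CA\la^{-1/2},\ e^{-cr^d/A^2}\big).
$$
Use the first bound when $r\le\frac13\ln\la$ and the second otherwise. This gives $\delta\le Ce^{-cr}$. The restrictions of $\P^{(\la)}$ and $\Pi$ to $U\cup V$ are within $2\delta$ in total variation, and $\Pi\cap U$ is independent of $\Pi\cap V$. The mixing bound follows.

Since $\|g\|_2\to0$, the Cauchy--Schwarz inequality gives $\E N_\la=\la+o(\sqrt\la)$ and $\Var N_\la\sim\la$. Let $J:=(\la-A/5,\la+A/5]$. The normal law with the mean and variance of $N_\la$ gives $J$ the mass $(1+o(1))|J|/\sqrt{2\pi\la}$. By Stirling's formula the same is true of the law of $N$. But $h\ge1/2$ on $[-1/5,1/5]$, so
$$
\PP[N_\la\in J]\le(1/2+o(1))\,|J|/\sqrt{2\pi\la}.
$$
Therefore $d_K(N_\la)\ge cA\la^{-1/2}$.
\end{proof}

\end{document}
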